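# Permeable Boundaries and the Limits of Tableaux for the Two-Species PASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which boundary transitions can be added to the two-species PASEP, with independent rates, without losing a tableau formula for its stationary distribution. Such formulas are known when only the heavy particles cross the boundary. Our main result is that this restriction is necessary. If light particles can both enter and leave, by any choice of transitions, then the partition function on $n\ge 9$ sites has an irreducible factor of degree at least $\binom{n}{\lfloor n/2\rfloor}$. For almost all rates, every matrix product solution then has dimension at least $2^{\lfloor n/2\rfloor}$. This classification holds for generic $q$. For general boundaries we also prove exponential bounds at every fixed $q\ge0$, including the TASEP.

## 1. Introduction

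The two-species partially asymmetric simple exclusion process (PASEP) is a Markov chain on words of length $n$ in the letters $E<A<D$. These stand for a hole, a light particle and a heavy particle. For letters $x<y$ and words $X,Y$, the bulk transitions are
$$XyxY\ \overset{1}{\underset{q}{\rightleftharpoons}}\ XxyY .$$
There are twelve possible *boundary moves*. For $x\ne y$, the move $(x\to y)_L$ sends $xX$ to $yX$, and $(x\to y)_R$ sends $Xx$ to $Xy$.

The basic model uses only $(E\to D)_L$, with rate $\alpha$, and $(D\to E)_R$, with rate $\beta$. It has the following Matrix Ansatz, which extends that of Derrida, Evans, Hakim and Pasquier.

**Theorem 1.1** (Uchiyama [13]). *Define a linear functional $\langle X\rangle$ on words by the relations*
$$DE=qED+D+E,\qquad DA=qAD+A,\qquad AE=qEA+A$$
*and the values $\langle E^pA^rD^s\rangle=\alpha^{-p}\beta^{-s}$. On the words of length $n$ with $r$ letters $A$, the weights $\langle X\rangle$ are stationary for the basic model.*

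Mandelshtam [10] interpreted these weights at $q=0$ by multi-Catalan tableaux and by determinants. Mandelshtam and Viennot [12] treated all $q$. Corteel, Mandelshtam and Williams [3] let heavy particles enter and leave at both ends, and Mandelshtam and Valencia-Porras [11] recently obtained formulas for more species at $q=0$ and $\alpha=\beta=1$. Williams [14] compares formulas of this kind with the much larger ones given by the Markov chain tree theorem.

In all these models the boundaries preserve some particle numbers. When light particles also enter and leave, solutions are known under special relations among the rates [1, 4, 5], and Crampé, Mallick, Ragoucy and Vanicat [5] classified the integrable boundaries. For generic rates, an exact solution is described in [4] as looking hopeless. Failure of integrability does not prove this. Indeed, Krebs and Sandow [7] showed that a matrix product solution always exists if its size is unrestricted.

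Our purpose is to prove lower bounds on the size of a solution. In Section 2 we state the classification. In Section 3 we show that a certain determinant of exponential size is irreducible. In Section 4 we show that it cannot cancel from the steady state probabilities, which proves the classification. In Section 5 we treat every fixed $q$.

We borrow the free fermion method of Lieb, Schultz and Mattis [9], the use of an extra site for boundary terms [2], and the large current limit of the open PASEP [8]. The monodromy of exclusion process spectra has been studied by Godreau and Prolhac [6].

## 2. Boundary rules and the size of a solution

Throughout, $k=\lfloor n/2\rfloor$, $l=n-k$, and $[i]=1+q+\dots+q^{i-1}$.

**Definition 2.1.** A *rule* is a set $S$ of boundary moves containing $(E\to D)_L$ and $(D\to E)_R$. Its moves have independent rates $\theta=(\theta_e)_{e\in S}$. The rule is *permeable* if it contains a move into $A$ and a move out of $A$.

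Let $\mathcal L$ be the matrix with the total exit rates on the diagonal, and with minus the rate of $X\to Y$ in position $(Y,X)$. For a permeable rule and $q>0$, the chain is irreducible.

**Definition 2.2.** Let $N=(N_X)$ span the kernel of $\mathcal L$, where the $N_X\in\mathbb C[\theta]$ have no common factor. The *partition function* is $Z=\sum_XN_X$. Thus $\operatorname{Prob}(X)=N_X/Z$, and $Z$ is the least common denominator of these probabilities.

**Definition 2.3.** For a vector $\xi$ indexed by words, form the matrices $(\xi_{XY})_{X,Y}$ with $|X|=k$ and with $|X|=l$. The *rank* of $\xi$ is the smaller of their ranks. The rank of $N$ is taken over $\mathbb C(\theta)$.

**Theorem 2.1.** *Let $q>0$ be transcendental, let $n\ge9$, and let $S$ be a rule.*

*(a) If $S$ is not permeable, then on each closed class the degree of $Z$ and the rank of $N$ are $O(n^2)$.*

*(b) If $S$ is permeable, then $Z$ has an irreducible factor of degree at least $\binom nk$, and $N$ has rank at least $2^k$.*

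Part (a) is known. If light particles only enter, then $A^n$ is absorbing. Otherwise they disappear or are conserved, and [3] expresses the probabilities as ratios of sums over rhombic staircase tableaux with $O(n^2)$ tiles. The Matrix Ansatz for that model [3, 13] reduces any prefix to a combination of the words $A^rD^s$, which bounds the rank.

Part (b) has two immediate consequences.

- Some single probability has a reduced denominator of degree at least $\binom nk$. Hence the probabilities are not ratios of sums over tableaux with polynomially many boxes and box weights of polynomial degree, even with signs. The same holds for determinants and Pfaffians of polynomial size with entries of polynomial degree. This excludes in particular any such formula with $q$ as a variable.
- For all rates outside a set of measure zero, a matrix product solution needs dimension at least $2^k$. The matrices may depend arbitrarily on $n$, on the site and on the rates.

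It is enough to prove such bounds for minimal rules.

**Lemma 2.2.** *Fix some rates at nonnegative values so that the chain remains irreducible. Then neither the rank of $N$ nor the largest degree of an irreducible factor of $Z$ increases.*

*Proof.* By the Markov chain tree theorem, the principal minors of $\mathcal L$ of size $3^n-1$ form a polynomial multiple of $N$. They remain nonzero after specialization. Hence $N$ specializes to a nonzero polynomial multiple of the new kernel vector, and both claims follow. $\square$

## 3. The closed lattice with an absorbing site

The *content* of a word records the number of each letter. Let $H$ be the bulk part of $\mathcal L$, and let $P_x$ be the projection onto the words that begin with $x$.

**Theorem 3.1.** *Let $q$ be transcendental, let $n\ge9$, and let $x<y$. On the words with $k$ letters $x$ and $l$ letters $y$, the polynomial*
$$C(u,v)=\det(H+uP_x+vP_y)$$
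*is irreducible of degree $\binom nk$. At a general point of the curve $C=0$, the kernel is a line spanned by a vector of rank $2^k$.*

We first compute a monodromy group. Define polynomials by $F_0=0$, $F_1=1$ and $F_{j+1}=zF_j+F_{j-1}$. Consecutive ones are coprime, and $F_n$ has the simple roots $2\sqrt{-1}\cos(\pi j/n)$ for $0<j<n$.

**Lemma 3.2.** *For $n\ge9$, the monodromy group of the degree $n$ map*
$$h(z)=\frac{zF_n}{F_n+F_{n-1}}$$
*contains the alternating group.*

*Proof.* Put $R_n=F_{n-1}/F_n$, so that $1/h=(1+R_n)/z$. Induction using $R_{n+1}=1/(z+R_n)$ gives
$$(z^2+4)R_n'=2(n-1)-(2n-1)zR_n-2nR_n^2 .$$
A finite point of multiplicity $e$ in the fibre $1/h=\kappa$ is a zero of order $e$ of $R_n-\kappa z+1$. By the differential equation, it is a zero of order at least $e-1$ of
$$2n\kappa(1+\kappa)z^2-(2n-1+4n\kappa)z+4\kappa+2 .$$
This polynomial is nonzero for every $\kappa$. The pole at $z=\infty$ is simple, and the fibre $h=0$ is simple except for at most one double point. Thus $\sum(e-1)\le2$ on every fibre. Every nontrivial local monodromy is therefore a transposition, a 3-cycle or a double transposition.

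Suppose the group is imprimitive. Then $h=h_1\circ h_2$ with both degrees at least $2$. A critical point of $h_1$ contributes at least $\deg h_2$ to one of the sums $\sum(e-1)$, so $\deg h_2=2$. Hence $h$ is invariant under a Möbius involution.

This involution permutes the zeros of $h$, so it preserves the circle formed by the imaginary axis and $\infty$. On that axis, one of $F_n,F_{n-1}$ is real and the other is imaginary. So $\infty$ is the only pole on the circle, and the involution fixes it. This is impossible, since the pole is simple.

The group is therefore primitive. By Jordan's theorem [15, §3.3], a primitive group of degree at least $9$ containing a transposition, a 3-cycle or a double transposition contains the alternating group. $\square$

*Proof (Theorem 3.1).* Put $h=v-u$. Then $C=\det(u+H+hP_y)$ is monic in $u$ and has total degree $\binom nk$. Irreducibility is a Zariski open condition on $q$. Having simple spectrum, with all eigenvectors of rank $2^k$, is a Zariski open condition on $(q,h)$. Both conditions are defined over $\mathbb Q$, so it suffices to verify them at $q=-1$.

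At $q=-1$, a bond of $H$ sends both $xy$ and $yx$ to $yx-xy$. Identify a word with the wedge product of the positions of its letters $y$. Then $H+hP_y$ is the action on $\bigwedge^l\mathbb C^n$, as a derivation, of a tridiagonal matrix $J$. This matrix has diagonal $(1+h,0,\dots,0,-1)$, superdiagonal $1$ and subdiagonal $-1$. Expanding the determinant gives
$$\det(z-J)=zF_n-h(F_n+F_{n-1}).$$

The eigenvalues of $H+hP_y$ are the sums of $l$ of the roots $z_1,\dots,z_n$. By Lemma 3.2, monodromy permutes these sums transitively. They are also distinct. An equality between two of them would be a relation $\sum c_iz_i=0$ with $c\ne0$ and $\sum c_i=0$. The alternating group acts irreducibly on such vectors $c$, so this would force $z_1=z_2$. Hence $C$ is irreducible.

An eigenvector of $J$ has nonzero first coordinate. The ratio of its $j$th coordinate to its first is a polynomial of degree $j-1$ in the eigenvalue. The same holds from the other end. For general $h$, Vandermonde's determinant shows that any $m$ eigenvectors are independent on the first $m$ sites, and also on the last $m$ sites.

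Now cut a wedge of $l$ eigenvectors into two parts, of $l$ and $k$ sites. Their restrictions form a basis on the first part and span on the second. So the rank is $\dim\bigwedge\mathbb C^k=2^k$. $\square$

## 4. A Markov chain on contents that detects the determinant

On each content $c$, the kernel of $H$ is spanned by the probability distribution $\mu_c(X)\propto q^{\operatorname{inv}(X)}$. Here $\operatorname{inv}$ counts the pairs in which a larger letter precedes a smaller one. Write $n_x$, $n_{<x}$ and $n_{>x}$ for the numbers of letters equal to, below and above $x$. Then
$$\mu_c(X_1=x)=\frac{q^{n_{<x}}[n_x]}{[n]},\qquad \mu_c(X_n=x)=\frac{q^{n_{>x}}[n_x]}{[n]} .$$

**Definition 4.1.** The *content chain* performs a move $e$ out of $x$ with rate $\theta_eq^{n_{<x}}[n_x]$ if $e$ is a left move, and with rate $\theta_eq^{n_{>x}}[n_x]$ if it is a right move.

### 4.1. A criterion for non-cancellation

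Suppose $S$ contains two left moves, with rates $u$ and $v$, that start at different letters and lead in one or two steps to the third letter $O$. Let $\varepsilon$ denote the other rates. At $\varepsilon=0$, the word $o=O^n$ is absorbing and can be reached from every word.

Let $M$ be $\mathcal L$ with the row and column of $o$ deleted. At $\varepsilon=0$, it is block triangular, with one diagonal block $B_c$ for each content $c$ other than that of $o$. Each $\det B_c$ vanishes at $u=v=0$. The adjugate of $H$ on $c$ is a nonzero multiple of $\mu_c\mathbf 1^T$. So the linear part of $\det B_c$ is a nonzero multiple of $\lambda_c$, the total rate of the two chosen moves in the content chain.

Put $\psi=N/N_o$. Let $*$ be the content with no letter $O$, and with $k$ copies of the smaller and $l$ copies of the larger remaining letter.

**Lemma 4.1.** *Replace $\theta$ by $\tau\theta$. Then $\psi$ expands as a power series in $\tau$ and $\varepsilon$ with coefficients in $\mathbb C(u,v)$. Suppose that $\lambda_*$ is proportional to no other $\lambda_c$, and that some coefficient has a pole along $\lambda_*=0$. Then the conclusions of Theorem 2.1(b) hold.*

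*Proof.* Let $b$ be the number of blocks. At $\theta=0$, the matrix $M$ has corank $b$. So $\det M$ vanishes there to order at least $b$, and its adjugate vanishes to order at least $b-1$. At $\varepsilon=0$, the order of $\det M$ is exactly $b$. Hence $M^{-1}=O(1/\tau)$ and $\psi=O(1)$.

By the tree theorem, $N_o$ divides $\det M$. So the lowest homogeneous part of $N_o$ is nonzero at $\varepsilon=0$. There it equals the lowest part of
$$Z_0:=Z|_{\varepsilon=0}=N_o|_{\varepsilon=0}.$$
The expansion therefore exists, and its denominators are powers of that lowest part.

Now $Z_0$ divides $\prod_c\det B_c$. A factor of $\det B_c$ has lowest part either constant or proportional to $\lambda_c$. The hypotheses thus force a factor of $C=\det B_*$ to divide $Z_0$. By Theorem 3.1, $C$ itself divides $Z_0$. It then divides the restriction of some irreducible factor of $Z$, which gives the degree bound.

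For the rank, take a general point $p$ with $C=0$ and $\varepsilon=0$. All the other blocks are invertible at $p$. Since $N_o(p)=0$ and the $N_X$ have no common factor, there are points $p'\to p$ with $N_o(p')=0$ and $N(p')\ne0$. Normalizing and passing to a limit gives a nonzero vector $\eta$ with
$$\eta_o=0,\qquad M(p)\eta=0,\qquad \operatorname{rank}\eta\le\operatorname{rank}N .$$

By triangularity, the component of $\eta$ on $*$ is a nonzero kernel vector $\xi$ of $B_*$. Every other nonzero component lies on a content reachable from $*$. Discard the words containing $O$, which does not increase rank. Among the remaining components, $*$ has an extreme number of the larger letter. Weight each copy of that letter by $t$, normalize, and let $t\to0$ or $\infty$. This isolates $\xi$, again without increasing rank. Hence $\operatorname{rank}N\ge\operatorname{rank}\xi=2^k$. $\square$

The $\tau^0$ term of $\psi$ is annihilated by $H$, so it has the form $\sum_c\varphi(c)\mu_c$. Summing the next order of $\mathcal L\psi=0$ over each content shows that $\varphi$ is stationary for the content chain.

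### 4.2. Proof of Theorem 2.1(b)

By Lemma 2.2, we may assume that $S$ consists of the two basic moves, one move into $A$, and one move out of $A$. Reversing words and exchanging $D$ with $E$ is a symmetry of the problem. So we may assume that the move out of $A$ is $(A\to D)_L$ or $(A\to E)_L$. This leaves eight rules, which we treat in five cases.

Since $q$ is transcendental, we may regard it as a variable. By *order* we mean the order of vanishing at $q=0$.

In Cases 1–4, take $O=D$ and $u=\alpha$, and let $v$ be the rate of the move out of $A$. Then $\varepsilon=(\beta,\rho)$, where $\rho$ is the rate of the move into $A$. Let $(i,j)$ denote the content with $i$ letters $E$ and $j$ letters $A$. We have
$$\lambda(i,j)=u[i]+vq^i[j].$$
For $i,j\ge1$, the ratio $q^i[j]/[i]$ determines $(i,j)$. So no other form is proportional to $\lambda(k,l)$.

Consider the coefficient in $\varphi(i,j)$ of the monomial listed below. No proper divisor of that monomial suffices to reach $(i,j)$ from $(0,0)$, and only the listed steps can reach it with that monomial. Each weight refers to a step leaving $(i,j)$.

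| Case | Moves | Monomial | Steps and weights |
|---|---|---|---|
| 1 | $(D\to A)_R$ | $\beta^i\rho^j$ | $(1,0)$ and $(0,1)$: $[n-i-j]$ |
| 2 | $(E\to A)_L$ | $\beta^{i+j}\rho^j$ | $(1,0)$: $[n-i-j]$; $(-1,1)$: $[i]$ |
| 3 | $(E\to A)_R$ | $\beta^{i+j}\rho^j$ | $(1,0)$: $[n-i-j]$; $(-1,1)$: $q^{n-i}[i]$ |
| 4 | $(D\to A)_L$, $(A\to E)_L$ | $\rho^{i+j}$ | $(0,1)$: $q^{i+j}[n-i-j]$; $(1,-1)$: $vq^i[j]$ |

By the balance equations, the coefficient at $(k,l)$ equals
$$\frac1{\lambda(k,l)}\sum_{\text{paths }(0,0)\to(k,l)}\frac{\prod\text{step weights}}{\prod_{\text{intermediate points}}\lambda(i,j)} .\tag{4.1}$$

As a small example, Case 1 with $n=2$ gives $[2](u+v)/\big(uv(u+qv)\big)$. The pole $u+qv=0$ is the tangent at the origin to the conic $C=uv+u+qv=0$.

In general, we must show that the sum in (4.1) is nonzero at $v=1$, $u=-q^k[l]/[k]$. At this point the order of $\lambda(i,j)$ is

- $k$, if $j=0$;
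- $\min(i,k)$, if $j\ge1$ and $i\ne k$;
- $k+j$, if $i=k$ and $j<l$.

In Cases 1, 2 and 4, the product of the step weights has the same order on every path. It is then enough to find a unique path maximizing the total order of the $\lambda$'s.

*Case 1.* Take the path along the axis to $(k,0)$, and then straight to $(k,l)$. On each line $i+j=s$, it uses the unique available point of largest order.

*Case 2.* Each step increases $i+2j$ by one. Take the path along the axis to $(k+1,0)$, followed by
$$(k,1),\ (k+1,1),\ (k,2),\ \dots,\ (k+1,l-1),\ (k,l).$$
It has the largest possible order at each level. The maximizing point is unique at the levels up to $k+1$ and at the levels $k+2j$. Between $(k,j)$ and $(k,j+1)$, the only alternative is $(k-1,j+1)$, which has smaller order.

*Case 3.* Here we use degrees in $q$. All paths have the same length, and their products of step weights have the same degree. The degree of $\lambda(i,j)$, minus $l-1$, is

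- $i$, if $i\ge1$ and $j<l$;
- $j-l$, if $i=0$;
- $0$, if $j=l$.

For each $j<l$, every path contains a point $(i,j)$ with $i\ge1$. So the total degree of the denominator is uniquely minimized by
$$(1,0),\ (0,1),\ (1,1),\ (0,2),\ \dots,\ (0,l),\ (1,l),\ \dots,\ (k,l).$$

*Case 4.* For each $i<k$, every path contains a point $(i,j)$ with $j\ge1$, which has order $i$. The other $n-1$ intermediate points have order at most $k$, except for $(k,1),\dots,(k,l-1)$. The maximum requires those $l-1$ points together with $(1,0),\dots,(k,0)$. This forces the path
$$(0,1),\ (1,0),\ (1,1),\ (2,0),\ \dots,\ (k,0),\ (k,1),\ \dots,\ (k,l).$$

In each of these four cases, Lemma 4.1 applies.

*Case 5: the moves are $(D\to A)_L$ and $(A\to D)_L$.* Let their rates be $v$ and $\rho$. Here the content chain is reversible, and we must look at the $\tau^1$ term.

Take $O=A$, $u=\alpha$ and $\varepsilon=(\beta,\rho)$. Now let $(i,j)$ count the letters $E$ and $D$, so that
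$$\lambda(i,j)=\alpha[i]+vq^{n-j}[j].$$
Again no other form is proportional to $\lambda(k,l)$.

*An approximate solution.* Put $x_r=q^r/\beta+[r]$, and define $a_n=1$ and $\rho a_{r+1}=vx_ra_r$. For a word $X$ with $r$ letters $A$, set $f(X)=a_r\langle X\rangle$. By Theorem 1.1,
$$(\mathcal Lf)(EY)=0,\qquad (\mathcal Lf)(DY)=-(\mathcal Lf)(AY)=I(Y),$$
where, if $Y$ has $r$ letters $A$,
$$I(Y)=va_r\big(\langle DY\rangle-x_r\langle AY\rangle\big).$$
The relations give $AE^p=(qE+1)^pA$ and $DA^r=A^r(q^rD+[r])$, as well as
$$DE^p=(qE+1)^pD+\sum_{t=0}^{p-1}(qE+1)^tE^{p-t}.$$
So for $Y=E^pA^rD^s$,
$$\langle DY\rangle-x_r\langle AY\rangle=\beta^{-s}\sum_{t=0}^{p-1}(q/\alpha+1)^t\alpha^{t-p}.$$

Any word equals $q^{\operatorname{inv}}$ times its increasing rearrangement, plus shorter words. Consequently, after $\theta\mapsto\tau\theta$, we have $f=f_0+O(\tau)$, where on the content $(i,j)$
$$f_0(X)=q^{\operatorname{inv}(X)}\alpha^{-i}\beta^{-j}\prod_{s=n-i-j}^{n-1}\frac{\rho\beta}{vq^s}.$$
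Moreover, if $DY$ has content $(i,j)$, then
$$I(Y)=\tau^2\,v\beta[i]q^{j-n}f_0(DY)+O(\tau^3).$$

Since $M^{-1}=O(1/\tau)$ and $f(o)=\psi(o)$, we get $f-\psi=O(\tau)$. Its $\tau^1$ term is annihilated by $H$. On the content $(i,j)$, both $f$ and $\psi$ are divisible by $\rho^{i+j}$. We may therefore write the $\tau\rho^{i+j}$ term of $f-\psi$ as $\tau\beta\,g(i,j)f_0$, with $g(0,0)=0$.

The total masses of $f_0$ on the contents satisfy detailed balance for the content chain. Summing the $\tau^2\rho^{i+j}$ terms of $\mathcal L(f-\psi)=\mathcal Lf$ over a content thus gives
$$\begin{aligned}
&\alpha[i]\big(g(i,j)-g(i-1,j+1)\big)+\beta[j]\big(g(i,j)-g(i+1,j-1)\big)\\
&\qquad+vq^{n-j}[j]\big(g(i,j)-g(i,j-1)\big)=v[i][j].
\end{aligned}\tag{4.2}$$
The coefficients of $f$ have only $\alpha$ and $v$ in their denominators. It therefore suffices to find a pole along $\lambda(k,l)$ in a coefficient of $g=\sum_{s\ge1}\beta^{s-1}g_s$.

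*A triangular recurrence.* Equation (4.2) determines each $g_s(i,j)$ recursively. It never refers to a larger value of $i+j$, so we may extend it to all $i,j\ge0$. The $q$-binomial coefficients $e_s(j)=\binom js_q$ satisfy
$$e_s(j+1)=q^se_s(j)+e_{s-1}(j),\qquad q^{-j}[j]\big(e_s(j)-e_s(j-1)\big)=q^{-s}[s]e_s(j),$$
$$[j]e_{s-1}(j-1)=[s]e_s(j),\qquad [j]e_{s-1}(j)=q^{s-1}[s]e_s(j)+[s-1]e_{s-1}(j).$$
By induction, $g_s(i,\cdot)$ is a combination of $e_0,\dots,e_s$. Its coefficient $\chi(i,s)$ of $e_s$ satisfies
$$\lambda(i,s)\chi(i,s)=\alpha q^s[i]\,\chi(i-1,s)+[s]\big(\chi(i+1,s-1)-q^{s-1}\chi(i,s-1)\big).\tag{4.3}$$
For $s=1$, the last summand is replaced by $v[i]$. Since $\chi(k,l)$ is a linear combination of $g_l(k,0),\dots,g_l(k,l)$ with constant coefficients, it suffices to show that $\chi(k,l)$ has the required pole.

*The dominant path.* Expand (4.3) as a sum over paths from the points $(i,1)$, $i\ge1$, to $(k,l)$. Omit the final factor $1/\lambda(k,l)$, and put $v=1$ and $\alpha=-q^k[l]/[k]$.

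A step into row $s$ has order $k+s$, $0$ or $s-1$, according as it is $(1,0)$, $(-1,1)$ or $(0,1)$. The order of $\lambda(i,s)$ is

- $k$, if $i\ge1$ and $s<l$;
- $k+l-s$, if $i=0$;
- $k+i$, if $s=l$ and $i<k$.

The diagonal path from $(n-1,1)$ has total order $-k(l-1)$. For any path, the excess over this value is a sum of costs minus gains:

- a step $(1,0)$ or $(0,1)$ from a row $s<l$ costs $s$;
- a step from $(i,l)$ costs $l-i\ge k-i$;
- a visit to $(0,s)$ with $s<l$ gains $l-s$.

Any other path without gains has positive excess. Suppose instead that the last gain occurs at $(0,s)$, so that $s\le l-1\le k$. The gains total at most $ls-s(s+1)/2$. After $(0,s)$, exactly $n-s$ steps increase the sum of the coordinates. The $t$th of these from the end costs at least $\min(t,s)$. So the excess is at least
$$\frac{s(s+1)}2+s(n-2s)-ls+\frac{s(s+1)}2=s(k+1-s)>0 .$$
The diagonal path is therefore the unique term of least order. The pole is present, and Lemma 4.1 completes the proof. $\square$

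## 5. Permeable boundaries for fixed $q$

Theorem 2.1 leaves room for solutions at special values such as $q=0$ or $q=1$. We now exclude these for general boundaries.

**Theorem 5.1.** *Let $q\ge0$ be any real number and let $n=2k$. Suppose the rule $S$ contains $(E\to A)_L$, $(A\to D)_L$ and $(A\to E)_R$. Then $Z$ has an irreducible factor of degree at least $2^n$, and $N$ has rank at least $2^{k-1}$.*

We need a counterpart of Theorem 3.1. Let $\mathcal L_0$ be the matrix of the one-species PASEP on $\{E,A\}^n$, with entry rate $a$ on the left and exit rate $1$ on the right.

**Lemma 5.2.** *For $n=2k$ and every $q$, the determinant of $M_0=\mathcal L_0+uP_E+vP_A$ is irreducible in $\mathbb C[a,u,v]$. At a general zero of it, the kernel is a line spanned by a vector of rank at least $2^{k-1}$.*

*Proof.* Put $a=t^{n+1}$, $a+u=tx$ and $v=t(x+h)$. Conjugate by the diagonal matrix that weights a particle at site $j$ by $t^{j-n-1}$. This preserves ranks of vectors. As $t\to\infty$,
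$$t^{-1}M_0\longrightarrow x-T,\qquad T=W-hP_A ,$$
where $W$ performs an entry, a right hop or an exit, each with weight $1$.

A factorization of $\det M_0$ would give, after normalization, factors monic in $x$. Their roots are $O(1+|h|)$ uniformly in $t\ge1$, so a subsequence would converge to a factorization of $\det(x-T)$. It therefore suffices to prove that $\det(x-T)$ is irreducible, and that for general $h$ the eigenvectors of $T$ have rank at least $2^{k-1}$.

*Free fermions.* Add a site $0$, occupied so as to make the total number of particles odd. Let $c_j,c_j^\dagger$ be the Jordan–Wigner fermion operators on sites $0,\dots,n$. With $\omega=c_0-c_0^\dagger$ and $\omega'=c_0+c_0^\dagger$, we have
$$T=c_1^\dagger\omega+\sum_{j=1}^{n-1}c_{j+1}^\dagger c_j+\omega'c_n-hc_1^\dagger c_1 .$$
The commutator with $W$ acts along the cycle
$$\omega\to c_1^\dagger\to\dots\to c_n^\dagger\to\omega'\to c_n\to\dots\to c_1\to\omega ,$$
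with weights $-2,1,\dots,1,-2,-1,\dots,-1$. Their product is $4$, since $n$ is even. The last term of $T$ adds diagonal entries $-h$ at $c_1^\dagger$ and $h$ at $c_1$. So the eigenvalues $\pm z_0,\dots,\pm z_n$ of $[T,\cdot]$ solve
$$z^{2n}(z^2-h^2)=4 .$$

By the standard diagonalization of a quadratic fermion operator, the eigenvalues of $T$ on the odd subspace are $-h/2+\frac12\sum_j\pm z_j$. The $2^n$ sign choices that occur differ from one another in an even number of places. Each eigenvector is annihilated by $n+1$ eigenoperators of $[T,\cdot]$ with distinct eigenvalues.

*Irreducibility.* The polynomial $y^n(y-h^2)-4$ is irreducible, because $y-4y^{-n}$ is not a square. So monodromy in $h$ is transitive on the $z_j^2$.

For large $h$, one pair of roots is near $\pm h$, and the others are asymptotic to constants times $h^{-1/n}$. Going $n/2$ times around $h=\infty$ therefore negates all the $z_j$ but one. Products of conjugates of this element negate any chosen two. Hence monodromy is transitive on the eigenvalues of $T$.

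These eigenvalues are distinct. An equality between two would give $\sum_{j\in J}\pm z_j=0$ for a nonempty set $J$ of even size. Such a set omits some index, since $n+1$ is odd. Negating one root in $J$ and one outside it would force some $z_j$ to vanish. Thus $\det(x-T)$ is irreducible.

*Rank.* Consider the $n+1$ consecutive operators $c_{k+1}^\dagger,\dots,c_n^\dagger,\omega',c_n,\dots,c_{k+1}$ of the cycle. Up to fixed nonzero scalars, the coordinates of an eigenoperator on them form a nonzero multiple of $(1,z^{-1},\dots,z^{-n})$.

Let $\xi$ be an eigenvector of $T$. By Vandermonde's determinant, each fermion operator $\phi$ on a site $j>k$ satisfies $(\phi+\phi')\xi=0$ for some operator $\phi'$ on sites $0,\dots,k$. View $\xi$ as a matrix with rows indexed by the states of sites $0,\dots,k$. Its row space is then invariant under all the fermion operators of the right half, so it has dimension $2^k$. Each row is the even or odd part of a row of the matrix without site $0$. That matrix therefore has rank at least $2^{k-1}$. $\square$

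*Proof (Theorem 5.1).* By Lemma 2.2, keep only the three stated moves and the two basic ones. This chain is irreducible even at $q=0$. Give $(E\to A)_L$, $(A\to E)_R$ and $(A\to D)_L$ the rates $a$, $1$ and $v$, and put $u=\alpha$.

At $\beta=0$, the word $D^n$ is absorbing and can be reached from every word. Let $\psi_j$ be the coefficient of $\beta^{n-j}$ in $N/N_{D^n}$ on the words with $j$ letters $D$. No lower power occurs there. Then $\psi_n=1$ and
$$M_j\psi_j=Q\psi_{j+1},\qquad M_j=\mathcal L_j+uP_E+vP_A\qquad(0\le j<n).$$
Here $\mathcal L_j$ comprises the transitions that preserve $j$, and $Q$ replaces a final $D$ by $E$.

For $a>0$, each $\mathcal L_j$ has a unique stationary distribution $\nu_j$. When $q=0$ and $j\ge1$, it is the point mass at $A^{n-j}D^j$, and otherwise it has full support. Under $(u,v)\mapsto\tau(u,v)$, the determinant of $M_j$ vanishes to order one, and
$$M_j^{-1}=\frac{\nu_j\mathbf 1^T}{\tau\big(u\,\nu_j(X_1=E)+v\,\nu_j(X_1=A)\big)}+O(1).$$
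Since $\mathbf 1^TQ\nu_{j+1}>0$, the vector $\psi_0$ has a pole of order exactly $n$ in $\tau$. Consequently the polynomial vector
$$\eta=\Big(\prod_{j=0}^{n-1}\det M_j\Big)\psi_0$$
is not identically zero on the line $u=v=0$.

This line lies in the surface $\det M_0=0$, which is irreducible by Lemma 5.2. So $\eta$ is nonzero at a general point of the surface, and $\psi_0$ has a pole along it. The denominators of $\psi_0$ divide a power of $Z|_{\beta=0}$. Hence $\det M_0$, which has degree $2^n$, divides $Z|_{\beta=0}$. This proves the degree bound.

Finally, $M_0\eta$ is divisible by $\det M_0$, so $\eta$ spans the kernel of $M_0$ at a general point of the surface. By Lemma 5.2,
$$\operatorname{rank}N\ge\operatorname{rank}\psi_0=\operatorname{rank}\eta\ge2^{k-1}.\qquad\square$$

**Remark 5.1.** Our theorems concern independent rates. They do not classify the special subvarieties of rates on which a small solution exists, such as those found in [1, 4, 5]. The complete classification of rules is also proved only for transcendental $q$. We expect more.

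**Conjecture 5.1.** For every $q>0$ with $q\neq1$ and every permeable rule, the degree of $Z$ and the rank of $N$ grow exponentially with $n$.
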